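\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\intR}[1]{\int_{\RR^3} #1 \dd x}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sz}{\RR^{3\times 3}_{{\rm sym},0}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of asymptotic isotropy \\ for the corotational $Q$-tensor model of liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
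Dai, Feireisl, Rocca, Schimperna and Schonbek proved that the energy of every finite energy weak solution of the corotational $Q$-tensor system in $\RR^3$ decays like $(1+t)^{-3/2}$, for integrable data of any size. We give a short proof of their theorem that needs neither a compactness argument nor a bootstrap on the rate. It rests on a nonlinear Agmon inequality, which bounds the supremum of the $Q$-tensor by the energy and its dissipation. The constants depend only on the potential and on norms of the initial data.
\end{abstract}

\medskip

{\bf Key words:} Liquid crystal, $Q$-tensor, long-time behavior, Morawetz multiplier, Nash inequality

\tableofcontents

\section{Introduction}
\label{i}

In the model of Beris and Edwards \cite{BerEdw}, a nematic liquid crystal filling $\RR^3$ is described by a velocity $\vu(t,x)\in\RR^3$ and an order parameter $\Q(t,x)$ in the space $\Sz$ of symmetric traceless matrices. In the corotational case the equations are
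\begin{gather}
\partial_t \Q + \Div(\Q\vu) - \omega(\vu)\Q + \Q\,\omega(\vu) = \HH, \label{i1}\\
\partial_t \vu + \Div(\vu\otimes\vu) + \Grad p = \Del\vu + \Div\Sigma(\Q),
\qquad \Div\vu = 0. \label{i2}
\end{gather}
The molecular field $\HH$ and the elastic stress $\Sigma$ are
\begin{equation}\label{i3}
\HH = \Del\Q - \LL[\partial F(\Q)], \qquad
\Sigma(\Q) = (\Del\Q)\,\Q - \Q\,\Del\Q - \Grad\Q\odot\Grad\Q .
\end{equation}
Here $F$ is the bulk potential, $\LL$ is the orthogonal projection onto traceless matrices, $\omega(\vu)$ is the antisymmetric part of $\Grad\vu$, and $(\Grad\Q\odot\Grad\Q)_{ij}=\partial_i\Q:\partial_j\Q$. Repeated indices are summed, and $\|\cdot\|_p$ is the norm of $L^p(\RR^3)$. The existence of weak solutions for polynomial potentials is due to Paicu and Zarnescu \cite{PaiZar}.

\subsection{Energy balance}

The energy of the system is
\[
\E(t)=\intR{\Big[\frac12|\vu|^2+\frac12|\Grad\Q|^2+F(\Q)\Big](t,\cdot)},
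\]
and it is formally dissipated at the rate $\|\Grad\vu\|_2^2+\|\HH\|_2^2$.

Our assumptions on the potential are those of \cite{DFRSS}. Let $0<r_1<r_2$, and let $F\in C^2(\mathcal O)$, where $\mathcal O$ is an open set of symmetric matrices containing the closed ball $\{|\Q|\le r_2\}$. We require
\begin{gather}
F(0)=0, \qquad F(\Q)>0 \ \text{ for } \Q\in\mathcal O\setminus\{0\}, \label{i4}\\
\partial F(\Q):\Q\ge0 \ \text{ for all } \Q\in\mathcal O \text{ with } |\Q|<r_1 \text{ or } |\Q|>r_2. \label{i5}
\end{gather}
Thus the minimum at the isotropic state $\Q=0$ may be degenerate, and $F$ may have further local minima in the shell $r_1\le|\Q|\le r_2$.

\subsection{Asymptotic isotropy}

Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{DFRSS} showed that
\begin{equation}\label{i6}
\|\vu(t)\|_2+\|\Q(t)\|_{W^{1,2}}\le C(1+t)^{-3/4}
\end{equation}
for all weak solutions that have integrable data and obey the energy inequality; see also the summary \cite{SchRIMS}. The later decay results known to us, such as \cite{SchShi,MurShi} and, for active crystals, \cite{YanYan,MurMaj}, concern strong solutions with small data and do not contain \eqref{i6}.

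The proof in \cite{DFRSS} has two main parts. The first deals with the lack of a sign for $\partial F(\Q):\Q$. Translates of $\Q(t_n)$ are shown to converge to a stationary solution, this solution vanishes by Pocho\v zaev's identity, and a maximum principle then keeps $\Q$ small after some unspecified time. The second part uses Fourier splitting with time-dependent radii and an auxiliary differential inequality. It improves the decay exponent of the energy successively to $\frac12-\ep$, $\frac{15}{14}$ and $\frac32$.

We replace the first part by the inequality
\begin{equation}\label{i7}
\|\Q\|_\infty^2\le C\,\|\Grad\Q\|_2\,\|\HH\|_2 ,
\end{equation}
which follows from two integrations by parts and involves no dynamics. It makes $\|\Q\|_\infty^4$ integrable in time, so that Gronwall's lemma controls $\Q$ from $t=0$ on. We replace the second part by one sublinear inequality, $M\le 1+CM^{2/3}$, for a quantity $M$ that dominates the low frequencies of the solution. Nash's argument then gives the final rate for $\vu$ and $\Q$ at once.

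Several ingredients are borrowed. For $F=0$, \eqref{i7} is Agmon's inequality. We have not met the nonlinear version elsewhere, but the multipliers $\partial_r\Q$ and $\Q/|x|$ that prove it are those of Morawetz \cite{Mor} and Lin and Strauss \cite{LinStr}; Perthame and Vega \cite{PerVeg} used the method for a stationary equation. The identity \eqref{d2} below is an integrated form of the monotonicity formula for Allen--Cahn systems, cf.\ \cite{Sou}. The renormalized balance for $\Q$, its use for an $L^1$ bound, and the divergence form of the antisymmetric stress come from \cite{DFRSS}. Splitting the frequencies goes back to Nash \cite{Nas} and, for fluids, to Schonbek \cite{Sch}. Guo and Wang \cite{GuoWan} also obtain decay by interpolating against a bounded low frequency norm. Our last step is a standard integral inequality, cf.\ Komornik \cite{Kom}. These references are given for credit only: the proof uses nothing beyond textbook facts.

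Section \ref{p} describes the class of solutions, and Section \ref{m} states the theorem. Section \ref{d} contains \eqref{i7} and the resulting bounds on $\Q$. The proof is finished in Section \ref{v}, and Section \ref{D} illustrates the result on polynomial potentials.

\section{Preliminaries, weak solutions, energy inequality}
\label{p}

As in \cite{DFRSS}, a \emph{weak solution} is a pair $(\Q,\vu)$ that solves \eqref{i1}--\eqref{i3} in the sense of distributions, with the pressure removed by the Helmholtz projection, and has the following properties for every $T>0$:
\begin{itemize}
\item[(a)] $\Q\in C_{\rm weak}([0,T];L^2)\cap L^\infty(0,T;L^1\cap W^{1,2})\cap L^2(0,T;W^{2,2})$, and $\Q$ takes values in
\[
B=\{\Q\in\Sz : |\Q|\le r_2\};
\]
\item[(b)] $\vu\in C_{\rm weak}([0,T];L^2)$ and $\Grad\vu\in L^2(0,T;L^2)$.
\end{itemize}
It satisfies the \emph{energy inequality} if
\begin{equation}\label{p1}
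\E(t)+\int_s^t\big(\|\Grad\vu\|_2^2+\|\HH\|_2^2\big)\dd\tau\le\E(s)
\end{equation}
for $s=0$ and for a.a.\ $s>0$, and for all $t>s$.

\subsection{The $Q$-tensor equation}

Let $G\in C^2(\Sz)$ be a convex function of $\Q$ that depends only on $|\Q|$, with $G(0)=0$. Then $\partial G(\Q)=\gamma(|\Q|)\Q$ with $\gamma\ge0$. By (a) and (b), the fields $\Q\vu$, $\Grad\Q$, $\omega(\vu)\Q$ and $\LL[\partial F(\Q)]$ are square integrable on $(0,T)\times\RR^3$. Hence $\partial_t\Q\in L^2(0,T;W^{-1,2})$. Since $\Q$ is bounded and belongs to $L^2(0,T;W^{1,2})$, the usual chain rule allows us to test \eqref{i1} with $\partial G(\Q)$.

The transport term contributes $\intR{\vu\cdot\Grad G(\Q)}$, which vanishes because $G(\Q)\in W^{1,2}$ and $\Div\vu=0$. The rotation terms disappear because $(\omega\Q-\Q\omega):\Q=0$. Therefore $\intR{G(\Q)}$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{p2}
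\frac{\rm d}{{\rm d}t}\intR{G(\Q)}+\intR{\partial^2G(\Q)[\partial_k\Q,\partial_k\Q]}
=-\intR{\gamma(|\Q|)\,\partial F(\Q):\Q}
\end{equation}
for a.a.\ $t$. The second term on the left is nonnegative.

\subsection{The Navier--Stokes system}

Let $\widehat v(\xi)$ be the unitary Fourier transform in $x$, so that $|\widehat v|\le\|v\|_1$. The total stress $\Pi=\Sigma(\Q)-\vu\otimes\vu$ lies in $L^2(0,T;L^1)$, and \eqref{i2} is a Stokes system with force $\Div\Pi$. The symbol of the Helmholtz projection has norm one. Duhamel's formula thus gives, for every $t$ and a.a.\ $\xi$,
\begin{equation}\label{p3}
|\widehat\vu(t,\xi)|\le\|\vu(0)\|_1+\int_0^t|\xi|\,e^{-|\xi|^2(t-s)}\,|\widehat\Pi(s,\xi)|\dd s .
\end{equation}

\section{Main result}
\label{m}

The following is Theorem 3.1 of \cite{DFRSS}, with the dependence of the constants made precise.

\begin{Theorem}\label{T}
Assume \eqref{i4} and \eqref{i5}. Let $(\Q,\vu)$ be a global weak solution of \eqref{i1}--\eqref{i3} that satisfies the energy inequality \eqref{p1} and has initial data
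\[
\vu_0\in L^1\cap L^2(\RR^3;\RR^3),\quad \Div\vu_0=0,\qquad
\Q_0\in L^1\cap W^{1,2}(\RR^3;\Sz),\quad |\Q_0|\le r_2 .
\]
Then
\begin{equation}\label{m1}
\|\vu(t)\|_2+\|\Q(t)\|_{W^{1,2}}\le C(1+t)^{-3/4}\quad\text{for all } t\ge0 .
\end{equation}
If moreover, for some $\lambda>0$,
\begin{equation}\label{m2}
F(\Q)\ge\lambda|\Q|^2\quad\text{whenever } |\Q|<r_1,
\end{equation}
then
\begin{equation}\label{m3}
\|\Q(t)\|_2^2\le Ce^{-2\lambda t}\quad\text{for all } t\ge0 .
\end{equation}
The constant $C$ depends only on the potential (including $r_1$, $r_2$, $\lambda$) and on an upper bound for $\|\vu_0\|_{L^1\cap L^2}+\|\Q_0\|_{L^1\cap W^{1,2}}$.
\end{Theorem}

\begin{Remark}\label{R}
{\rm Conditions \eqref{i4}, \eqref{i5} and \eqref{m2} will be used for traceless matrices only. The sign condition for $|\Q|>r_2$ is not used at all, since the bound $|\Q|\le r_2$ is part of (a). Its role is to guarantee that bound. Indeed, if $\Q$ is only known to stay in a compact subset of $\mathcal O$ on bounded time intervals, then \eqref{p2} with $G(\Q)=(|\Q|-r_2)_+^3$ shows that $|\Q|\le r_2$.}
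\end{Remark}

From now on, $C$ denotes positive constants with the dependence stated in the theorem.

\section{Decay for the $Q$-tensor}
\label{d}

Put $\mu=\lambda$ if \eqref{m2} is assumed, and $\mu=0$ otherwise. Since $F$ is $C^2$ and minimal at $0$, the map $\LL[\partial F]$ is Lipschitz on $B$ and vanishes at $0$, and $F(\Q)\le C|\Q|^2$ on $B$. In particular $\E(0)\le C$. Furthermore, there is a constant $K$ such that
\begin{equation}\label{d0}
-\partial F(\Q):\Q\le K F(\Q),\qquad
-\partial F(\Q):\Q\le \big(K|\Q|^4-\mu\big)|\Q|^2\qquad\text{for all }\Q\in B .
\end{equation}
To see this, note that $\partial F(\Q):\Q\ge\mu|\Q|^2$ in some ball $|\Q|<\rho$. For $\mu=0$ this is \eqref{i5}. For $\mu=\lambda$ it follows from Taylor's formula, because \eqref{m2} gives $\partial^2F(0)\ge2\lambda$. So \eqref{d0} holds in that ball. On the compact rest of $B$, both $F$ and $|\Q|$ have positive minima, and it suffices to take $K$ large.

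\subsection{A nonlinear Agmon inequality}

\begin{Lemma}\label{L1}
Let $\Q\in W^{2,2}(\RR^3;\Sz)$ take values in $B$, and set $\HH=\Del\Q-\LL[\partial F(\Q)]$. Then
\begin{equation}\label{d1}
\|\Q\|_\infty^2\le\frac{4+K}{4\pi}\,\|\Grad\Q\|_2\,\|\HH\|_2 .
\end{equation}
\end{Lemma}

\begin{proof}
Mollifying and cutting off, we approximate $\Q$ in $W^{2,2}$, hence uniformly, by smooth compactly supported maps with values in the convex set $B$. Their molecular fields converge in $L^2$ because $\LL[\partial F]$ is Lipschitz. So we may assume $\Q\in C_c^\infty$. By translation invariance it is enough to estimate $|\Q(0)|$.

Write $x=r\theta$ with $\theta\in S^2$, so that $r^2\Del=\partial_r r^2\partial_r+\Delta_\theta$. As $\partial_r\Q$ is traceless, $\LL[\partial F(\Q)]:\partial_r\Q=\partial_rF(\Q)$. An integration by parts on the sphere gives
\begin{align*}
\int_{S^2}r^2\,\HH:\partial_r\Q\dd\theta
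={}&\frac{\rm d}{{\rm d}r}\int_{S^2}\Big(\frac{r^2}{2}|\partial_r\Q|^2-\frac12|\nabla_\theta\Q|^2-r^2F(\Q)\Big)\dd\theta\\
&+\int_{S^2}r\big(|\partial_r\Q|^2+2F(\Q)\big)\dd\theta .
\end{align*}
The differentiated integral vanishes at $r=0$ and for large $r$. Integrating in $r$, we find
\begin{equation}\label{d2}
\intR{\frac{|\partial_r\Q|^2+2F(\Q)}{|x|}}=\intR{\HH:\partial_r\Q}\le\|\Grad\Q\|_2\|\HH\|_2 .
\end{equation}
Next, by the first inequality in \eqref{d0},
\[
-\Del|\Q|^2=-2|\Grad\Q|^2-2\,\Q:\HH-2\,\partial F(\Q):\Q\le2|\Q||\HH|+2KF(\Q).
\]
We integrate this against the Newtonian kernel $1/(4\pi|x|)$. Hardy's inequality $\|\Q/|x|\|_2\le2\|\Grad\Q\|_2$ and \eqref{d2} yield
\[
|\Q(0)|^2\le\frac1{2\pi}\intR{\frac{|\Q||\HH|+KF(\Q)}{|x|}}
\le\frac1{2\pi}\Big(2+\frac K2\Big)\|\Grad\Q\|_2\|\HH\|_2 . \qedhere
\]
\end{proof}

\subsection{Bounds in $L^1$ and $L^2$}

Let $(\Q,\vu)$ be as in Theorem \ref{T}, and put $\kappa(t)=K\|\Q(t)\|_\infty^4$. By \eqref{p1} we have $\|\Grad\Q(t)\|_2^2\le2\E(0)$ and $\int_0^\infty\|\HH\|_2^2\dd t\le\E(0)$. Lemma \ref{L1} therefore gives
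\begin{equation}\label{d3}
\kappa(t)\le C\|\HH(t)\|_2^2\quad\text{for a.a. } t,\qquad \int_0^\infty\kappa\dd t\le C .
\end{equation}

We apply \eqref{p2} twice, each time with the second inequality in \eqref{d0}. First take $G_\ep(\Q)=\sqrt{\ep^2+|\Q|^2}-\ep$. Here $\gamma=(\ep^2+|\Q|^2)^{-1/2}$ and $\gamma|\Q|^2\le2G_\ep(\Q)$, so
\[
\frac{\rm d}{{\rm d}t}\intR{G_\ep(\Q)}\le2\kappa\intR{G_\ep(\Q)} .
\]
Then take $G(\Q)=|\Q|^2$, which gives
\begin{equation}\label{d4}
\frac{\rm d}{{\rm d}t}\|\Q\|_2^2+2\|\Grad\Q\|_2^2\le2(\kappa-\mu)\|\Q\|_2^2 .
\end{equation}
We apply Gronwall's lemma and \eqref{d3} to both inequalities. In the first we use $G_\ep(\Q_0)\le|\Q_0|$ and let $\ep\to0$. The result is
\begin{equation}\label{d5}
\|\Q(t)\|_1\le C,\qquad \|\Q(t)\|_2^2\le Ce^{-2\mu t}\qquad\text{for all } t\ge0 .
\end{equation}
In particular, \eqref{m3} is proved.

By \eqref{d3} and \eqref{d5}, the right-hand side of \eqref{d4} is at most $A\|\HH\|_2^2$ for a constant $A$ with $1\le A\le C$. Define
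\[
\Phi=A\,\E+\|\Q\|_2^2,\qquad D=\|\Grad\vu\|_2^2+\|\Grad\Q\|_2^2 .
\]
Since $0\le F(\Q)\le C|\Q|^2$,
\begin{equation}\label{d6}
\frac12\big(\|\vu\|_2^2+\|\Q\|_{W^{1,2}}^2\big)\le\Phi\le C\big(\|\vu\|_2^2+\|\Q\|_{W^{1,2}}^2\big).
\end{equation}
Adding $A$ times \eqref{p1} to the time integral of \eqref{d4}, we get
\begin{equation}\label{d7}
\Phi(t)+\int_s^tD\dd\tau\le\Phi(s)\qquad\text{for $s=0$ and a.a.\ $s>0$, and all } t>s .
\end{equation}
Hence $\Phi\le\Phi(0)\le C$ and $\int_0^\infty D\dd t\le C$. It remains to show that $\Phi(t)\le Ct^{-3/2}$.

\section{Decay for the Navier--Stokes system via Nash's argument}
\label{v}

\subsection{Low frequencies}

The antisymmetric part of the stress is a divergence:
\[
\Pi=\partial_k\big((\partial_k\Q)\,\Q-\Q\,\partial_k\Q\big)-\Grad\Q\odot\Grad\Q-\vu\otimes\vu .
\]
By \eqref{d6}, each of the products here has $L^1$ norm at most $C\Phi$. So $|\widehat\Pi(s,\xi)|\le C\Phi(s)$ for $|\xi|\le1$. Set
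\[
M(t)=1+\int_0^t\Phi^2\dd s ,
\]
which is finite and nondecreasing. We apply the Cauchy--Schwarz inequality in \eqref{p3}, noting that $\int_0^t|\xi|^2e^{-2|\xi|^2(t-s)}\dd s\le\frac12$. Together with the $L^1$ bound in \eqref{d5}, this gives
\begin{equation}\label{v1}
|\widehat\vu(t,\xi)|^2+|\widehat\Q(t,\xi)|^2\le CM(t)\qquad\text{for a.a. } |\xi|\le1 .
\end{equation}

\subsection{A Nash inequality for the solution}

Let $0<R\le1$. In Plancherel's formula for $\|\vu\|_2^2+\|\Q\|_2^2$, the frequencies $|\xi|\le R$ contribute at most $CR^3M$ by \eqref{v1}, and the others at most $R^{-2}D$. Also $\|\Grad\Q\|_2^2\le R^{-2}D$. Thus, by \eqref{d6},
\[
\Phi\le C_0\big(R^3M+R^{-2}D\big)\qquad\text{for a.a. } t,
\]
where we may take $C_0\ge\Phi(0)$. If $\Phi(t)>0$, choose $R^3=\Phi/(2C_0M)$, which is less than $1$. The first term is absorbed on the left, and we obtain
\begin{equation}\label{v2}
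\Phi^{5/3}\le CM^{2/3}D\qquad\text{for a.a. } t .
\end{equation}

This inequality bounds $M$ itself. Indeed $\Phi^2\le C\Phi^{5/3}$, because $\Phi$ is bounded, and so
\[
M(t)\le1+CM(t)^{2/3}\int_0^tD\dd s\le1+CM(t)^{2/3}.
\]
Hence $M\le C$ on $[0,\infty)$, and \eqref{v2} becomes
\begin{equation}\label{v3}
\Phi^{5/3}\le CD\qquad\text{for a.a. } t .
\end{equation}

\subsection{The decay rate}

Since \eqref{d7} is available only in integrated form, we work with
\[
y(s)=\int_s^\infty\Phi^{5/3}\dd\tau .
\]
By \eqref{v3} and \eqref{d7}, $y$ is finite and $y(s)\le C\Phi(s)$ for a.a.\ $s$. Consequently $y'=-\Phi^{5/3}\le-y^{5/3}/C$ almost everywhere. As long as $y>0$, this means $(y^{-2/3})'\ge1/C$. Therefore $y(s)\le Cs^{-3/2}$ for all $s>0$.

Finally, fix $t>0$. By \eqref{d7}, $\Phi(t)\le\Phi(s)$ for a.a.\ $s<t$, whence
\[
\frac t2\,\Phi(t)^{5/3}\le\int_{t/2}^t\Phi^{5/3}\dd s\le y(t/2)\le Ct^{-3/2}.
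\]
So $\Phi(t)\le Ct^{-3/2}$. Together with $\Phi\le C$ and \eqref{d6}, this is \eqref{m1}, and Theorem \ref{T} is proved. \qed

\section{Examples}
\label{D}

Consider the Landau--de Gennes potential
\[
F(\Q)=\frac a2|\Q|^2+\frac b3\tr[\Q^3]+\frac c4|\Q|^4,\qquad c>0 .
\]
By Remark \ref{R}, the hypotheses need only be checked on $\Sz$. There one has $\sqrt6\,|\tr[\Q^3]|\le|\Q|^3$, with equality for uniaxial matrices.

\subsection{The case $b^2<27ac$}

Completing the square gives $F(\Q)\ge\lambda|\Q|^2$ with $\lambda=\frac a2-\frac{b^2}{54c}>0$. The function
\[
\partial F(\Q):\Q=a|\Q|^2+b\tr[\Q^3]+c|\Q|^4
\]
is nonnegative for small and for large $|\Q|$, so $r_2$ can be taken as large as we wish. Both \eqref{m1} and \eqref{m3} therefore hold for bounded $\Q_0$ of any size. In the range $24ac<b^2<27ac$, the function $\partial F(\Q):\Q$ changes sign. This is the situation in which Lemma \ref{L1} is needed.

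\subsection{The case $a=b=0$}

Now \eqref{i4} and \eqref{i5} hold for any $r_1<r_2$, while \eqref{m2} fails. Theorem \ref{T} gives the algebraic rate \eqref{m1}.

\end{document}
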